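\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\nbhd}{\operatorname{Nb}}

\begin{document}

\title{Hyperbolicity of Brunnian Theta Curves by Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\theta$-curve in $S^3$ is Brunnian if it is knotted although its three cycles are not. We give a shorter proof of the theorem of Chan Palomo and Taylor that the exterior of an atoroidal Brunnian $\theta$-curve contains no essential annulus. Twisting along an unknotted cycle embeds the exterior in $S^3$ in infinitely many ways. We apply the Koda--Ozawa classification of annuli to all of these embeddings, and the pigeonhole principle then locates the boundary of the annulus.
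\end{abstract}

\maketitle

\section{Introduction}

A $\theta$-curve contains three knots, and the Brunnian $\theta$-curves are those whose knottedness none of the three detects. The standard example is Kinoshita's graph, whose exterior Thurston showed to be hyperbolic. Ozawa and Tsutsumi \cite{OT} proved that the exterior of a Brunnian $\theta$-curve never contains an essential disc. Essential tori do occur \cite{Involve}.

\subsection{Hyperbolicity of Brunnian $\theta$-curves}
We give a new proof of the following result.

\begin{theorem}[{Chan Palomo--Taylor \cite[Theorem 1.1]{CT}}]\label{main}
If $\Gamma\subset S^3$ is a Brunnian $\theta$-curve whose exterior is atoroidal, then that exterior contains no essential annulus.
\end{theorem}

Thurston's hyperbolization theorem (see \cite{HHMP}) then gives:

\begin{corollary}
The exterior of an atoroidal Brunnian $\theta$-curve is hyperbolic with totally geodesic boundary.
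\end{corollary}

\subsection{Relation to earlier work}
The proof in \cite{CT} uses the classification of annuli in \cite{KO, KOW} to find a meridian of the handlebody $\nbhd(\Gamma)$ that misses the annulus. It compares this meridian with those of the edges by putting sutures on the exterior and applying an Euler characteristic inequality. The main remaining configuration is treated with a normal form for an unknotting disc and Scharlemann's band sum theorem.

We take from \cite{CT} the idea of looking for a meridian that misses the annulus. The new step is to find one in each of the handlebodies obtained by twisting along a cycle. This makes the sutures, the inequality, the normal form and the band sum theorem unnecessary, and we need only distinguish whether the boundary curves of the annulus are parallel. The results we quote are Theorems \ref{OT}--\ref{Ivanov} and \ref{KO}, all of which predate \cite{CT}. One of them, Theorem \ref{Taylor}, is proved by sutured manifold theory. It is used once, in the last subcase.

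Twisting is a known source of handlebody knots with homeomorphic exteriors \cite{Motto, LL}, and it is mentioned for that purpose in \cite{CT}. Proposition \ref{twist} was suggested by the results of \cite[Section 2.4]{CGLS} and \cite{Wu} on surfaces that compress after many Dehn fillings, although our proof is elementary. The configuration in Section \ref{p3}, an arc in a solid torus with two unknotted closures, is studied more generally by Taylor in \cite{T3}.

\begin{remark}
In Case 1 of the proof of \cite[Proposition 7.1]{CT}, three intersection numbers satisfy the triangle inequalities, one of them with equality, and it is concluded that one of the numbers is zero. We do not see how this follows, since $(4,2,2)$ meets those conditions. Our proof does not depend on that step.
\end{remark}

\section{Definitions and Conventions}

We write $\nbhd(\cdot)$ for a regular neighborhood and $X(\cdot)$ for an exterior in $S^3$. Curves are simple and closed, and $\iota$ denotes geometric intersection number. \emph{Atoroidal} means containing no incompressible torus. An annulus is \emph{essential} if it is incompressible and not $\bd$-parallel; in an irreducible, $\bd$-irreducible manifold it is then $\bd$-incompressible. We write $M[c]$ for the result of attaching a 2-handle to $M$ along a curve $c\subset\bd M$.

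A \emph{meridian} of a handlebody is an essential curve on its boundary that bounds a disc in it. A curve on the boundary of a solid torus \emph{winds $r$ times} if its algebraic intersection number with a meridian is $\pm r$. Cutting a genus 2 handlebody along a nonseparating disc produces a solid torus with two copies of the disc on its boundary. We call these the \emph{scars}.

Throughout, $\Gamma$ is a Brunnian $\theta$-curve: it cannot be isotoped into a 2-sphere, but each of its cycles is unknotted. Its edges are $e_1,e_2,e_3$, and $K_i$ is the cycle that omits $e_i$. We set $V=\nbhd(\Gamma)$ and $N=X(\Gamma)$, and assume that $N$ is atoroidal. Let $b_i\subset \bd V$ be the meridian of $e_i$. Cutting $V$ along the disc bounded by $b_i$ gives $U_i=\nbhd(K_i)$. Let $T_i\subset\bd V$ be the complement of the scars in $\bd U_i$. A \emph{longitude in $T_i$} is a curve in $T_i$ that is a preferred longitude of $K_i$.

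For tangles we use the unit ball $B$ with endpoints $(\pm1,0,0)$ and $(0,0,\pm1)$, and project to the plane $y=0$. The \emph{slope} of a rational tangle, on either side of $\bd B$, is the slope of the pair of arcs in $\bd B$ to which its strings are parallel. The crossingless tangles have slopes $0,\infty$ and the one-crossing tangles have slopes $\pm1$. Each of these two pairs consists of exactly the slopes at distance one from both members of the other.

\section{Outline}

Section \ref{basic} collects the facts we need. In Section \ref{sec twist} we choose the annulus $Q$ and show that, for each $i$, its boundary misses a curve in $T_i$ that bounds a disc in $X(K_i)$.

Section \ref{nonpar} treats the case where the components of $\bd Q$ are not parallel. There two cycles of $\Gamma$ turn out to differ by a crossing change, which forces $\Gamma$ to be trivial. Section \ref{par} treats the parallel case. There $Q$ cuts off a solid torus, and we show that a spine of $V$ has a cycle on the boundary of that solid torus. Comparing the other two cycles finishes the proof.

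\section{Basic Properties}\label{basic}

We use the following known results.

\begin{theorem}[Ozawa--Tsutsumi \cite{OT}]\label{OT}
The exterior of a Brunnian $\theta$-curve is $\bd$-irreducible.
\end{theorem}

\begin{theorem}[{Gordon \cite[Theorem 1]{Gordon}}]\label{Gordon}
Let $c,c'$ be disjoint curves on a genus 2 handlebody $H$ such that $H[c]$ and $H[c']$ are solid tori and $H[c][c']$ is a ball. Then $H$ has disjoint meridians $a,a'$ with $|a\cap c|=|a'\cap c'|=1$ and $a\cap c'=a'\cap c=\varnothing$.
\end{theorem}

\begin{theorem}[Bleiler--Scharlemann \cite{BS}]\label{BS}
If a 2-string tangle is closed to the unknot by two rational tangles of distinct slopes, then it is rational, and its slope is at distance one from both.
\end{theorem}

In this form, Theorem \ref{BS} can also be read off from \cite{GL}: the double branched cover of the tangle has two $S^3$ fillings, so it is a solid torus.

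\begin{theorem}[{Taylor \cite[Corollary 6.2]{T2}}]\label{Taylor}
Let $H\subset S^3$ be a genus 2 handlebody with meridians $a,a'$ such that $\iota(a,a')>0$. If $X(H)[a]$ and $X(H)[a']$ are solid tori, then $X(H)$ is $\bd$-reducible.
\end{theorem}

\begin{theorem}[{Ivanov \cite[Lemma 4.2]{Ivanov}}]\label{Ivanov}
Let $\tau_j$ be the Dehn twists about disjoint, pairwise nonisotopic essential curves $\nu_j$ on an orientable surface, and let $f=\prod\tau_j^{n_j}$. For all essential curves $\alpha,\beta$,
\[
\iota(f(\alpha),\beta)+\iota(\alpha,\beta)\ \geq\ \sum_j(|n_j|-2)\,\iota(\alpha,\nu_j)\,\iota(\nu_j,\beta).
\]
\end{theorem}

The remaining facts are elementary. The first is the usual outermost arc argument; compare \cite{Sch}.

\begin{lemma}\label{wave}
Let $b$ be a nonseparating meridian of a genus 2 handlebody, let $U$ be the solid torus obtained by cutting along $b$, and let $T$ be the complement of the scars in $\bd U$. Let $a$ be a meridian meeting $b$ minimally.
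\begin{enumerate}
\item Either $a$ lies in $T$ and is inessential in $\bd U$, or some component of $a\cap T$ represents a meridian of $U$. That component is a curve, or an arc with both ends on one scar, which we close up through the scar.
\item If $a$ misses a curve $\kappa\subset T$ that winds at least once around $U$, then $a$ misses $b$. If, in addition, $a$ is nonseparating, then it is isotopic to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ misses $b$, then $a$ bounds a disc in $U$ and (1) is clear. Otherwise, an outermost piece of the disc bounded by $a$ is a disc in $U$ whose boundary consists of an arc $\alpha$ of $a\cap T$ and an arc in one scar. Suppose this boundary is inessential in $\bd U$. By minimality $\alpha$ encloses the second scar, and every arc of $a\cap T$ that starts on the second scar ends on the first. The first scar then carries more endpoints than the second, which is absurd. This proves (1).

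A component representing a meridian of $U$ must cross $\kappa$. So in (2), the curve $a$ lies in $T$ and encloses one or both scars. It is then parallel to $b$ or separating, respectively.
\end{proof}

\begin{lemma}\label{split}
Let $H$ be a genus 2 handlebody.
\begin{enumerate}
\item If an essential curve $c\subset\bd H$ misses a meridian but is not itself one, then $H$ is a boundary connected sum $U\natural U'$ of solid tori, with $c\subset \bd U$ winding $r\geq1$ times. Hence $H[c]$ is the connected sum of a solid torus with a lens space of order $r$ (which is $S^3$ if $r=1$).
\item If $H\subset S^3$ and $X(H)$ is atoroidal and $\bd$-reducible, then $X(H)$ is a handlebody.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to find a separating meridian missing $c$. If the given meridian is nonseparating, cut along it. The curve $c$ is essential on the resulting torus, so the two scars can be banded together in its complement.

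For (2), cut $X(H)$ along an essential disc. Each piece is a submanifold of $S^3$ bounded by a torus. That torus compresses in the piece, because $X(H)$ is atoroidal. So each piece is a solid torus.
\end{proof}

\begin{lemma}\label{cone}
For any $\theta$-curve $\Gamma$, a curve $c\subset\bd V$ that misses $b_1$ and meets $b_2$ and $b_3$ once each cobounds with $K_1$ an annulus in $V$. This annulus meets $\Gamma$ only in $K_1$ and misses the disc bounded by $b_1$.
\end{lemma}

\begin{proof}
The discs bounded by the $b_i$ cut $V$ into two balls. In each, $\Gamma$ is the cone on the centers of the three discs. Extend the arc of $c$ on each ball by radii to the centers of the second and third discs, and take the cone.
\end{proof}

\section{Characteristic Annuli and Twisting}\label{sec twist}

An essential annulus is \emph{characteristic} if it is isotopic to one of the annuli of the JSJ decomposition. This depends only on the 3-manifold, and not on an embedding of it in $S^3$.

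\begin{theorem}[Koda--Ozawa \cite{KO}, Koda--Ozawa--Wang \cite{KOW}]\label{KO}
Let $H\subset S^3$ be a genus 2 handlebody whose exterior is $\bd$-irreducible and atoroidal. If $X(H)$ contains an essential annulus, then it contains a characteristic one. The boundary of every characteristic annulus misses a meridian of $H$.
\end{theorem}

For the first assertion, see \cite[Theorem 2.1]{KOW}. For the second, the classification in \cite{KO} leaves only annuli of types 2, 3-2, 3-3 and 4-1. The first three types miss a meridian by definition, and type 4-1 annuli are not characteristic \cite[Theorem 2.2]{KOW}.

From now on, suppose that $Q\subset N$ is a characteristic annulus. Isotope it so that $\bd Q=c_1\cup c_2$ meets each $b_i$ minimally.

\begin{proposition}\label{twist}
For each $i$, there is a curve $d\subset T_i$, essential in $\bd V$ and disjoint from $\bd Q$, that is either a longitude or inessential in $\bd U_i$. If both $c_1$ and $c_2$ meet $b_i$, then $d$ can be chosen to be a longitude.
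\end{proposition}

\begin{proof}
Let $\mu,\lambda\in H_1(\bd U_i)$ be the meridian and preferred longitude of $K_i$. Since $K_i$ is unknotted, replacing $U_i$ by a solid torus with meridian $\mu+n\lambda$ gives $S^3$ again, for every $n\in\Z$. This replaces $V$ by a genus 2 handlebody $V_n$, which still has exterior $N$ and still has $b_i$ as a meridian.

By Theorem \ref{KO}, some meridian $a_n$ of $V_n$ misses $\bd Q$. Since $\bd Q$ forms no bigons with $b_i$, it does not enter any bigon between $a_n$ and $b_i$. We may therefore assume that $a_n$ meets $b_i$ minimally. If some $a_n$ lies in $T_i$ and is inessential in $\bd U_i$, take $d=a_n$.

Otherwise, Lemma \ref{wave}(1) gives for every $n$ an oriented curve or arc $\alpha_n\subset T_i\setminus\bd Q$ representing $\mu+n\lambda$. Both $T_i\setminus \bd Q$ and $\bd T_i\setminus\bd Q$ have finitely many components. So there are $n\neq n'$ such that $\alpha_n$ and $\alpha_{n'}$ lie in the same component $F$ of $T_i\setminus\bd Q$, and either both are curves or their corresponding endpoints lie in the same components of $\bd T_i\setminus \bd Q$. Their difference closes up to a cycle in $F$ representing $(n-n')\lambda$. Thus $F$ is a torus with holes, or an annulus with core $\lambda$ and possibly with holes. In either case it contains a longitude.

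Finally, suppose that both $c_1$ and $c_2$ meet $b_i$ and that $d$ is inessential in $\bd U_i$. By minimality $d$ is not parallel to $b_i$, so it encloses both scars. It cuts $\bd V$ into two once-punctured tori. One contains $b_i\cup \bd Q$, and the other contains a longitude.
\end{proof}

\section{Annuli with Nonparallel Boundary}\label{nonpar}

In this section we prove:

\begin{proposition}\label{step1}
The curves $c_1$ and $c_2$ are parallel in $\bd V$.
\end{proposition}

Assume that they are not.

\subsection{Each $b_i$ misses $c_1$ or $c_2$}\label{misses}

Suppose that $b_i$ meets both. By Proposition \ref{twist}, $\bd Q$ misses a longitude $\kappa\subset T_i$. The curves $\kappa,c_1,c_2$ are pairwise nonparallel, and
\begin{equation}\label{nodisc}
\text{none of $\kappa,c_1,c_2$ bounds a disc in $N$ or in $V$.}
\end{equation}
For $N$ this is Theorem \ref{OT}. For $V$ it is clear for $\kappa$, and it follows from Lemma \ref{wave}(2) for $c_1$ and $c_2$.

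If $c_1$ were separating, $\bd Q$ would cut $\bd V$ into a pair of pants and a once-punctured torus bounded by $c_1$. The meridian given by Theorem \ref{KO} would then be parallel to $c_1$ or $c_2$, or else $c_1$ would be a band sum of two copies of it. This contradicts \eqref{nodisc}, and the same applies to $c_2$. So all three curves are nonseparating, and they cut $\bd V$ into pairs of pants $P,P'$, each bounded by $\kappa\cup c_1\cup c_2$.

The surface $G=P\cup Q$ is a once-punctured torus or Klein bottle. Its boundary is the unknot $\kappa$, on which it induces the zero framing. So $\kappa$ bounds a disc whose interior meets $G$ only in curves, which we may take to be essential in $G$. Let $\Delta$ be an innermost subdisc, or the whole disc if there are no such curves. Then $\Delta\cap G=\bd\Delta$, and $\bd \Delta$ is two-sided in $G$.

We may assume that $\bd\Delta$ lies in the interior of $P$ and is parallel to $\kappa$ or $c_1$. Indeed, $\bd\Delta$ does not bound a M\"obius band in $G$, since $S^3$ contains no projective plane. So it is parallel to $\kappa$ or nonseparating. If it is nonseparating and $G$ is orientable, compress a parallel copy of $G$ along $\Delta$ and use the resulting disc instead. If it is nonseparating and $G$ is nonorientable, it is isotopic to $c_1$, because a once-punctured Klein bottle has only one two-sided nonseparating curve up to isotopy.

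Now $\Delta\cap\bd V$ consists of $\bd\Delta$ and curves in $P'$. Among those essential in $\bd V$, choose one that is innermost in $\Delta$. It bounds a disc in $N$ or in $V$, and it is parallel to $\kappa$, $c_1$ or $c_2$. This contradicts \eqref{nodisc}.

\subsection{A cycle bounds a disc whose interior meets $\Gamma$ once}

By Section \ref{misses}, one component of $\bd Q$, say $c_1$, misses two of the $b_i$. Those two cut $V$ into a ball, so $c_1$ is a meridian. The curve $c_2$ is not a meridian, since capping off $Q$ with two nonparallel discs in $V$ would give a nonseparating sphere in $S^3$. By Lemma \ref{wave}(2), every $b_i$ that misses $c_2$ therefore misses $c_1$ too. So $c_1$ misses all three, and we may assume that $c_1=b_1$.

Capping off $Q$ along $c_1$ shows that $c_2$ is a longitude in $T_1$. In particular, it has algebraic intersection number $\pm1$ with $b_2$ and with $b_3$. For $i=2,3$, consider the curve $d\subset T_i$ of Proposition \ref{twist}. It is not a longitude, because it misses the meridian $c_1$ of $U_i$. It is not parallel to $b_i$, because it misses $c_2$. So it bounds a once-punctured torus containing $b_i$ and $c_2$. In that surface geometric and algebraic intersection numbers agree up to sign, so $|c_2\cap b_i|=1$.

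Let $D$ be the union of $Q$, the disc bounded by $b_1$, and the annulus from $c_2$ to $K_1$ given by Lemma \ref{cone}. Then $D$ is a disc with boundary $K_1$ whose interior meets $\Gamma$ transversally in one point.

\subsection{The $\theta$-curve is trivial}

Identify $\nbhd(D)$ with $B$ so that $D$ is the disc of radius $1/2$ about the origin in the plane $z=0$, and $e_1\cap B$ consists of the $z$-axis and the parts of the $x$-axis outside $D$. Then $K_2$ and $K_3$ agree outside $B$, and they meet $B$ in the two one-crossing tangles. By Theorem \ref{BS}, the part of $e_1$ outside $B$ is a rational tangle of slope $0$ or $\infty$. We can therefore isotope $e_1$ into the plane $y=0$. This plane meets $K_1$ only at the vertices, so a further isotopy within it takes $e_1$ to a diameter of $D$. Thus $\Gamma$ is trivial. This contradiction proves Proposition \ref{step1}. \qed

\section{Annuli with Parallel Boundary}\label{par}

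In this section we prove:

\begin{proposition}\label{step2}
The curves $c_1$ and $c_2$ are not parallel in $\bd V$.
\end{proposition}

Assume that they cobound an annulus $A\subset\bd V$, and write $c=c_1$. The torus $Q\cup A$ bounds a region $W\subset N$. Set $V'=V\cup W$ and $N'=X(V')$, so that $N=N'\cup_Q W$. Since $Q$ is incompressible, $N'$ and $W$ are atoroidal, and so $W$ is a solid torus. Since $Q$ is essential, $c$ winds $p\geq2$ times around $W$. Thus $W[c]$ is a punctured lens space, which embeds in neither $S^3$ nor $S^1\times S^2$.

\subsection{A spine of $V$ has a cycle on $\bd W$}

The curve $c$ is not a meridian of $V$, as $W[c]$ does not embed in $S^3$. So it meets at least two of the $b_i$. Whenever it meets $b_i$, Proposition \ref{twist} gives a longitude $\kappa_i\subset T_i$ disjoint from $A$.

By Theorem \ref{KO} and Lemma \ref{split}(1), $V=U\natural U'$ with $c$ winding $r\geq 1$ times around $U$. A curve on $\bd V$ that misses $c$ has first coordinate divisible by $r$ in $H_1(V)=H_1(U)\oplus H_1(U')$. Any two of the $\kappa_i$ generate $H_1(V)$, so $r=1$. It follows that $c$ is primitive in $H_1(V)$, that $V[c]$ is a solid torus, and that $V'=(U\cup W)\natural U'$ is a handlebody.

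Let $m_i$ be the absolute value of the algebraic intersection number of $c$ with $b_i$.

\medskip
\noindent\textbf{Claim:} If $c$ meets $b_i$, then $m_i\in\{1,p\}$.
\medskip

Write $\kappa=\kappa_i$. The surface $\bd V'$ induces the zero framing on the unknot $\kappa$, so
\[
S^1\times S^2=V'[\kappa]\cup N'[\kappa],\qquad\text{where}\quad V'[\kappa]=V[\kappa]\cup_A W.
\]
Here $V[\kappa]$ is a solid torus with meridian $b_i$, around which $c$ winds $m_i$ times. Since $W[c]$ does not embed in $S^1\times S^2$, we have $m_i\neq0$.

Suppose that $m_i\geq2$. Then $V'[\kappa]$ is Seifert fibered over the disc with exceptional fibers of orders $m_i$ and $p$. It is irreducible and $\bd$-irreducible, so by Lemma \ref{split}(1), $\kappa$ meets every meridian of $V'$. But the twice-punctured torus $\bd V'\setminus\nbhd(\kappa)$ must compress in the solid torus $X(\kappa)$. Hence $N'$ contains an essential disc missing $\kappa$, and $N'$ is a handlebody by Lemma \ref{split}(2). By Theorem \ref{OT}, $\kappa$ is not a meridian of $N'$. As $S^1\times S^2$ has no lens space summand, Lemma \ref{split}(1) shows that $N'[\kappa]$ is a solid torus.

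Thus $S^1\times S^2$ is a Dehn filling of $V'[\kappa]$. Filling along the fiber would give fundamental group $\Z/m_i*\Z/p$, so the fibration extends to $S^1\times S^2$. The exceptional fibers of a Seifert fibration of $S^1\times S^2$ have equal orders, so $m_i=p$. \qed(Claim)

\medskip
The numbers $m_1,m_2,m_3$ lie in $\{0,1,p\}$ and have no common factor. One of them is the sum of the other two, because the $b_i$ bound a pair of pants. So, after renumbering, $m_2=m_3=1$ and either $m_1=0$ or $m_1=p=2$. By the Claim, if $p\geq3$ then $c$ misses $b_1$.

For $j=2,3$, the manifolds $V[c]$ and $V[\kappa_j]$ are solid tori, and $V[\kappa_j][c]$ is a ball because $m_j=1$. By Theorem \ref{Gordon}, some meridian of $V$ meets $c$ once and misses $\kappa_j$. By Lemma \ref{wave}(2) it is isotopic to $b_j$. So $c$ meets $b_2$ and $b_3$ once each.

In the four-holed sphere $\bd V\setminus(b_2\cup b_3)$, the two arcs of $c$ are separated by a unique curve. It is a nonseparating meridian of $V$, and it is $b_1$ if $c$ misses $b_1$. Replace $b_1$ by this curve, and $\Gamma$ by the spine of $V$ dual to $b_1,b_2,b_3$. This does not change $N$ or the knot types of $K_2$ and $K_3$. If $p\geq3$ it changes nothing.

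By Lemma \ref{cone}, $K_1$ is parallel to $c$ in the complement of $e_1$. After absorbing $U_1$ into $W$ and isotoping $\Gamma$, we may therefore assume the following: $\bd W$ is the union of $Q$ and an annulus with core $K_1$, the edge $e_1$ meets $W$ only in its endpoints, and $V'=W\cup\nbhd(e_1)$.

\subsection{The case $p=2$}

The cycle $K_1$ bounds a M\"obius band $\Theta\subset W$. Let $\delta$ be an essential arc in $\Theta$ joining the two vertices. Identify $\nbhd(\delta)$ with $B$ so that $\Theta\cap B$ is a thin strip about the $z$-axis in the plane $y=0$, and $(e_1\cup\delta)\cap B$ is the $x$-axis. Outside $B$, the surface $\Theta$ is a thin band with one side on $e_2$ and the other on $e_3$. Let $t$ be the tangle formed by the core of this band and the part of $e_1$ outside $B$.

The unknots $K_2$ and $K_3$ are the closures of $t$ by the two crossingless tangles. By Theorem \ref{BS}, $t$ is rational of slope $\pm1$. So the part of $e_1$ outside $B$ can be isotoped, missing the band, to half of the circle $\bd B\cap\{z=0\}$. Pushing across the corresponding half-disc in $B$ takes $e_1$ to $\delta$. Thus $\Gamma$ is isotopic to $K_1\cup\delta$. The complement of this graph in $\Theta$ is a disc, which gives an essential disc in $N$. This contradicts Theorem \ref{OT}.

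\subsection{The case $p\geq3$}\label{p3}

Now $K_1$ is an unknot on $\bd W$ winding $p$ times around $W$. So $Y=X(W)$ is a solid torus, and $K_1$ winds once around it. Choose disjoint meridians $\nu_2,\nu_3$ of $Y$ on $\bd V'$ such that $\nu_j$ meets $c$ once and meets $K_1$ in a single point, interior to $e_j$. Let $\tau_j$ be the Dehn twist of $\bd V'$ about $\nu_j$. With the appropriate handedness, the curves
\[
a_2=\tau_2^p(c)\qquad\text{and}\qquad a_3=\tau_3^p(c)
\]
are meridians of $W$. The curve $a_2$ misses $e_3$, and $a_3$ misses $e_2$. So cutting $V'$ along the disc bounded by $a_j$ leaves a solid torus whose core is isotopic to $K_j$. Hence each $N'[a_j]$ is a solid torus.

If $a_2$ and $a_3$ could be made disjoint, they would be parallel or would cut $V'$ into a ball. The classes of $K_2$ and $K_3$ in $H_1(V')$ would then agree up to sign or form a basis. But these cycles each run once over $e_1$ and differ by $p$ times the core of $W$, so they generate a subgroup of index $p$. Thus $\iota(a_2,a_3)>0$. By Theorem \ref{Taylor} and Lemma \ref{split}(2), $N'$ is a handlebody.

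We have $N'[b_1]=Y$, and $N'[b_1][a_j]$ is a ball. For each $j$, Theorem \ref{Gordon} gives a meridian of $N'$ that misses $b_1$ and meets $a_j$ once. It also shows that $b_1$ winds once around the solid torus obtained by cutting along this meridian. By Lemma \ref{wave}(2), the meridians for $j=2$ and $j=3$ are isotopic. Call this curve $\nu$, so that $\iota(a_2,\nu)=\iota(a_3,\nu)=1$.

Since $a_3=\tau_3^p\tau_2^{-p}(a_2)$ and $\iota(a_2,\nu_j)=1$, Theorem \ref{Ivanov} gives
\[
2\ \geq\ (p-2)\bigl(\iota(\nu_2,\nu)+\iota(\nu_3,\nu)\bigr).
\]
Both intersection numbers are even, because $\nu$, $\nu_2$ and $\nu_3$ are all meridians of $Y$. So $\iota(\nu_j,\nu)=0$ for some $j$. Then $\tau_j$ fixes $\nu$ up to isotopy, and $\iota(c,\nu)=\iota(a_j,\nu)=1$. As $c$ is isotopic to the core of $Q\subset\bd N'$, the disc bounded by $\nu$ in $N'$ can be isotoped to be a $\bd$-compressing disc for $Q$. This contradiction proves Proposition \ref{step2}. \qed

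\medskip
The two propositions together give the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $N$ contains an essential annulus. By Theorems \ref{OT} and \ref{KO}, it contains a characteristic annulus $Q$. The components of $\bd Q$ are parallel by Proposition \ref{step1}, which contradicts Proposition \ref{step2}.
\end{proof}

\end{document}
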